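# Direct proofs of the structure theorems for submodular separation systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elbracht, Kneip and Teegen proved three main theorems on submodular separation systems: an embedding theorem, the existence of a system that no order function induces, and a decomposition into systems of bipartitions. We give short, self-contained proofs of all three, the last two in stronger form. The decomposition theorem was originally derived from an extension of Birkhoff's representation theorem and an induction. We obtain it from one application of the distributive law.

## 1. Introduction

### Definitions

A *separation system* is a poset with an order-reversing involution $s\mapsto s^*$. A *subsystem* is a subset closed under $^*$, with the induced order. An *embedding* is a map $\varphi$ that commutes with $^*$ and satisfies $r\le s\iff\varphi(r)\le\varphi(s)$.

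A *universe* is a separation system that is a lattice. Every universe satisfies De Morgan's law $(x\vee y)^*=x^*\wedge y^*$. The *bipartition universe* $\mathcal B(V)$ consists of the subsets of a possibly empty set $V$, ordered by inclusion, with $A^*=V\setminus A$.

A separation system is *submodular* if any two of its elements have a supremum or an infimum in it. For a subsystem $S$ of a universe $U$ we use the following terms, with $\vee$ and $\wedge$ taken in $U$.

- $S$ is *submodular in $U$* if $r\vee s\in S$ or $r\wedge s\in S$ for all $r,s\in S$. This notion is due to Diestel, Erde and Weißauer [3].
- $S$ is *order-induced in $U$* if $S=\{x\in U:f(x)<k\}$ for some number $k$ and some $f\colon U\to\mathbb R_{\ge0}$ with $f(x^*)=f(x)$ and $f(x\vee y)+f(x\wedge y)\le f(x)+f(y)$ for all $x,y$.
- A subsystem $T\subseteq S$ is *corner-closed* if $r,s\in T$ and $r\vee s\in S$ imply $r\vee s\in T$. The same then holds for meets, so $T$ is submodular in $U$ whenever $S$ is.
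- An embedding of $S$ into another universe is *corner-faithful* if it preserves those joins and meets of two elements of $S$ that lie in $S$.

### The theorems

Each statement below contains one of the three main theorems of Elbracht, Kneip and Teegen [4].

**Theorem 1 (embedding).** *Every separation system $S$, finite or infinite, has an embedding $\varphi$ into a universe $U$ such that, for all $r,s,t\in S$,*

- *$\varphi(t)=\varphi(r)\vee\varphi(s)$ if and only if $t$ is the supremum of $r,s$ in $S$;*
- *$\varphi(t)=\varphi(r)\wedge\varphi(s)$ if and only if $t$ is the infimum of $r,s$ in $S$.*

*If $S$ is finite, so is $U$. In particular, every submodular separation system is submodular in some universe.*

**Theorem 2 (no order function).** *There is a system $S$ that is submodular in a finite bipartition universe but is not order-induced in that universe, or in any other universe containing $S$ as a subsystem.*

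**Theorem 3 (decomposition).** *Let $S$ be a subsystem of a finite distributive universe $U$. The classes of the equivalence relation*
$$r\sim s\iff r\wedge r^*=s\wedge s^*$$
*partition $S$ into corner-closed subsystems, each of which embeds corner-faithfully into a finite bipartition universe. If $S$ is submodular in $U$, so is each class.*

### Previous proofs and what is new

**Theorem 1** is [4, Theorem 3.1]. The proof there invokes MacNeille's completion theorem [8] and then constructs an involution on the completion by calculating with the upper- and lower-bound operators. The shortest version of this argument that I know is in Chajda and Länger [2, §3], and it also rests on MacNeille's theorem.

Our proof needs neither that theorem nor the calculation, because the involution just swaps two coordinates. It combines two classical ideas: the ideals of a partial lattice (see [5]) and the twist product, which goes back to Kalman [7].

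**Theorem 2** corresponds to two separate examples in [4]. The first is a list of bipartitions of six points, shown not to be order-induced in their own universe by a six-cycle in an auxiliary digraph. Checking its submodularity is left to the reader. The second, given by a Hasse diagram, rules out all embeddings that preserve existing joins and meets [4, Theorem 4.6].

We write the first example in a symmetric form and add three points. One argument then gives both results, with submodularity verified in full and with no preservation hypothesis.

**Theorem 3** is where the saving is largest. The only earlier proof I know is that of [4, §6]. It applies Birkhoff's representation theorem and constructs an involution on the join-irreducible elements. It then splits $S$ recursively into three parts and identifies the parts that remain at the end.

We omit all of these steps by observing that the classes of $\sim$ on $U$ itself are Boolean algebras. The hypothesis in [4] that $S$ is submodular in $U$ turns out to be unnecessary.

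Two related results should be credited, although we use neither. Bowler and Kneip [1] characterised the subuniverses of bipartition universes, which covers the case where $U$ has a single class. Jipsen, Tuyt and Valota [6, §3] found an analogous Boolean partition of commutative idempotent involutive residuated lattices, using their monoid structure.

Sections 2–4 prove the three theorems. They are independent of each other and rely on no cited result. Section 5 recovers, and sharpens, the three-part decomposition that [4] proves along the way.

## 2. Proof of Theorem 1

Call $X\subseteq S$ an *ideal* if it is down-closed and contains the supremum of any two of its elements whenever that supremum exists in $S$. The set $S$ is an ideal, and so is every intersection of ideals. Hence the ideals form a lattice $L$ under inclusion. The meet of $X$ and $Y$ is $X\cap Y$, and their join $X\vee Y$ is the least ideal containing both. Each set ${\downarrow}s=\{x\in S:x\le s\}$ is an ideal.

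Let $U=L\times L$, with
$$(X,Y)\le(X',Y')\iff X\subseteq X'\text{ and }Y\supseteq Y',\qquad (X,Y)^*=(Y,X).$$
This is the product of a lattice and its dual, and the swap reverses the order. So $U$ is a universe, and it is finite if $S$ is. Define
$$\varphi(s)=({\downarrow}s,\ {\downarrow}(s^*)).$$
This map commutes with $^*$. It is an embedding because each of ${\downarrow}r\subseteq{\downarrow}s$ and ${\downarrow}(r^*)\supseteq{\downarrow}(s^*)$ is equivalent to $r\le s$.

Suppose that $t$ is the supremum of $r,s$ in $S$. Every ideal containing $r$ and $s$ contains $t$, so ${\downarrow}r\vee{\downarrow}s={\downarrow}t$. Also $t^*$ is the infimum of $r^*,s^*$, so ${\downarrow}(r^*)\cap{\downarrow}(s^*)={\downarrow}(t^*)$. These two equations say that $\varphi(r)\vee\varphi(s)=\varphi(t)$.

Conversely, if $\varphi(t)=\varphi(r)\vee\varphi(s)$, then $t$ is the supremum of $r,s$ because $\varphi$ is an embedding. Applying $^*$ gives the statement for infima. ∎

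## 3. Proof of Theorem 2

Let $V$ be the disjoint union of three 3-element sets $V_0,V_1,V_2$, with indices taken modulo 3. Choose $v_i\in V_i$ and put
$$W_i=V_i\cup\{v_{i+1}\}.$$
Let $F$ consist of the $V_i$, the $W_i$, and all subsets of $V$ with at most one point. Let $S$ consist of the members of $F$ and their complements. Note that no member of $S$ has exactly two points.

**$S$ is submodular in $\mathcal B(V)$.** Any two members of $F$ can be named $A,B$ so that $A\cap B$ and $A\setminus B$ both lie in $F$:

- If they are disjoint, or nested with $A\subseteq B$, these two sets are $\emptyset$ and $A$ in some order.
- Otherwise we can take $A=W_i$ and $B\in\{V_{i+1},W_{i+1}\}$ for some $i$. The two sets are then $\{v_{i+1}\}$ and $V_i$.

So $S$ contains $A\cap B$ and $A\cap B^*$, and their complements $A^*\cup B^*$ and $A^*\cup B$. This covers all four choices of sides.

**$S$ is never order-induced.** Suppose that $f$ and $k$ induce $S$ in a universe $U$. Fix $i$ and put $x=V_{i+1}$ and $y=W_i^*$. As sets,
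$$x\cap y=V_{i+1}\setminus\{v_{i+1}\},\qquad x\cup y=V_i^*\in S.$$

All singletons belong to $S$. So if the meet $x\wedge y$, taken in $U$, were in $S$, it would have to be the two-point set $x\cap y$. This is impossible, and hence $f(x\wedge y)\ge k>f(y)$. Submodularity of $f$ now gives
$$f(x\vee y)<f(x)<k.$$
Thus $x\vee y$ lies in $S$, and so it is the least upper bound of $x,y$ in $S$, namely $V_i^*$. We have shown that $f(V_i)=f(V_i^*)<f(V_{i+1})$ for every $i$ modulo 3, a contradiction. ∎

*Remark.* If only $U=\mathcal B(V)$ is to be ruled out, take $|V_i|=2$ and keep only the three singletons $\{v_i\}$. The same proof applies, since $x\wedge y=x\cap y$ is now an omitted singleton. This is exactly the six-point example of [4].

## 4. Proof of Theorem 3

For $x\in U$ put $\delta(x)=x\wedge x^*$. Then $\delta(x^*)=\delta(x)$, and distributivity gives
$$\delta(x\vee y)=(x\vee y)\wedge x^*\wedge y^*=\bigl(\delta(x)\wedge y^*\bigr)\vee\bigl(\delta(y)\wedge x^*\bigr).\tag{1}$$

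Fix a value $a$ of $\delta$ and let $B=\{x\in U:\delta(x)=a\}$. If $x,y\in B$, then $a\le x^*$ and $a\le y^*$, so (1) gives $\delta(x\vee y)=a$. Thus $B$ is closed under $\vee$ and $^*$, and hence under $\wedge$.

Every $x\in B$ satisfies $x\wedge x^*=a$ and $x\vee x^*=a^*$. So $B$ is a distributive lattice with least element $a$, greatest element $a^*$ and complementation $^*$. In other words, it is a finite Boolean algebra. It therefore has an embedding $\iota$ into a finite $\mathcal B(V)$ that preserves all joins and meets.

The classes of $\sim$ on $S$ are the non-empty sets $S\cap B$. Each is a corner-closed subsystem of $S$, because $B$ is closed under $^*$ and $\vee$. The restriction of $\iota$ embeds it corner-faithfully. Finally, corner-closed subsystems inherit submodularity in $U$. ∎

**The map $\iota$.** For completeness, here is the textbook construction. Let $V$ be the set of minimal elements of $B\setminus\{a\}$, and put $\iota(x)=\{v\in V:v\le x\}$. Clearly $\iota$ preserves meets.

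For $v\in V$ and $x\in B$ we have $v=(v\wedge x)\vee(v\wedge x^*)$, and each term is $a$ or $v$. So $v$ lies below $x$ or $x^*$. It does not lie below both, since $x\wedge x^*=a$. Hence $\iota$ commutes with $^*$, and therefore also preserves joins.

If $\iota(x)\subseteq\iota(y)$, then $\iota(x\wedge y^*)=\emptyset$, so $x\wedge y^*=a$ by finiteness. Then $x=(x\wedge y)\vee(x\wedge y^*)=x\wedge y\le y$. Thus $\iota$ is an embedding.

## 5. Further consequences

Nothing in this section is needed for Theorems 1–3.

### Infinite universes

Finiteness was used in Section 4 only to obtain $\iota$. Stone's theorem [9] states that every Boolean algebra is isomorphic to a Boolean subalgebra of a power set. So Theorem 3 holds for all distributive universes, if we allow infinitely many classes and infinite ground sets.

### Uniqueness

If $S$ is submodular in $U$, then the partition in Theorem 3 is the only partition of $S$ into non-empty corner-closed subsystems that embed corner-faithfully into bipartition universes.

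To see this, let $T$ be a part of such a partition and let $s\in T$. The meet and join of $s,s^*$ are inverse to each other, so both lie in $S$, and hence in $T$. Thus $s$ lies in the same part as $\delta(s)$, and equivalent elements lie in the same part. Conversely, a corner-faithful embedding of $T$ into $\mathcal B(V)$ sends $\delta(s)$ to $\emptyset$ for every $s\in T$. By injectivity, $\delta$ is constant on $T$.

### The three-part decomposition

Suppose that $S$ is submodular in a finite distributive universe and has at least three unoriented separations $\{s,s^*\}$. Theorem 6.3 of [4] says that $S$ is a union of three proper corner-closed subsystems. These may be empty, and they can be chosen disjoint unless $S$ embeds corner-faithfully into a bipartition universe.

The next result, together with Theorem 3, implies this. It also shows that two parts suffice in the disjoint case.

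**Proposition 4.** *Let $S$ be a subsystem of a finite distributive universe $U$.*

*(a) If $\delta$ is not constant on $S$, then $S$ is the disjoint union of two non-empty corner-closed subsystems.*

*(b) If $\delta$ is constant on $S$ and $S$ has at least three unoriented separations, then $S$ is the union of three proper corner-closed subsystems.*

*Proof.* (a) Choose $r,s\in S$ with $\delta(r)\not\le\delta(s)$. Let $p\in U$ be minimal subject to $p\le\delta(r)$ and $p\not\le\delta(s)$.

If $p\le u\vee w$, then $p=(p\wedge u)\vee(p\wedge w)$. One of these terms is not below $\delta(s)$, and by minimality it equals $p$. So $p\le u\vee w$ implies $p\le u$ or $p\le w$.

By (1),
$$\delta(x)\wedge\delta(y)\le\delta(x\vee y)\le\delta(x)\vee\delta(y).$$
Hence both $\{x\in U:p\le\delta(x)\}$ and its complement in $U$ are closed under $\vee$ and $^*$. The first contains $r$ and the second contains $s$. Their intersections with $S$ are the required subsystems.

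(b) By Section 4 we may assume that $U=\mathcal B(V)$. We then use the three-point argument of [4, Theorem 6.1].

The system $S$ contains two distinct unoriented bipartitions other than $\{\emptyset,V\}$. Their common refinement has at least three non-empty cells. Choose points $z_1,z_2,z_3$ in different cells. For $i<j$, let $S_{ij}$ consist of the members of $S$ that contain both or neither of $z_i,z_j$.

Each $S_{ij}$ is a corner-closed subsystem. It is proper because one of the two chosen bipartitions separates $z_i$ from $z_j$. The three subsystems cover $S$ because every bipartition has two of the three points on the same side. ∎

## References

[1] N. Bowler and J. Kneip, *Separations of sets*, arXiv:1809.00625.

[2] I. Chajda and H. Länger, *Kleene posets and pseudo-Kleene posets*, arXiv:2006.04417.

[3] R. Diestel, J. Erde and D. Weißauer, *Structural submodularity and tangles in abstract separation systems*, arXiv:1805.01439.

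[4] C. Elbracht, J. Kneip and M. Teegen, *The structure of submodular separation systems*, arXiv:2103.13162. Theorem numbers refer to the version of 28 September 2021.

[5] G. Grätzer, *Lattice Theory: Foundation*, Birkhäuser, 2011.

[6] P. Jipsen, O. Tuyt and D. Valota, *The structure of finite commutative idempotent involutive residuated lattices*, arXiv:2007.14483.

[7] J. A. Kalman, *Lattices with involution*, Trans. Amer. Math. Soc. 87 (1958), 485–491.

[8] H. M. MacNeille, *Partially ordered sets*, Trans. Amer. Math. Soc. 42 (1937), 416–460.

[9] M. H. Stone, *The theory of representations for Boolean algebras*, Trans. Amer. Math. Soc. 40 (1936), 37–111.
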